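\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\rank}{rank}
\newcommand{\A}{\mathscr{A}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\FF}{\mathscr{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\xx}{\mathfrak{x}}
\newcommand{\dd}{\mathrm{d}}

\title[Logarithmic Comparison for Arrangements: A Short Proof]{A Short Proof of the Twisted Logarithmic Comparison Theorems for Hyperplane Arrangements}
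\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bath proved that the twisted logarithmic de Rham complex of a reduced hyperplane arrangement is quasi-isomorphic to the twisted meromorphic one, provided the sum of the weights at each edge $E$ is not an integer $\geq \min\{2,\rank(E)\}$. We give a short proof under the same hypothesis. An inclusion--exclusion complex of subarrangements bounds the degrees in which logarithmic forms have local cohomology. By this bound, the twisted Lie derivative along the Euler field normal to an edge is triangular, with nonzero diagonal, on the local cohomology along that edge. The theorem then follows formally. We use no Castelnuovo--Mumford regularity, convergence estimates, GAGA or $\mathscr{D}_X$-modules. The one argument proves both the analytic and the algebraic theorem, and the latter needs no centrality assumption.
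\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\A=\{H_1,\dots,H_d\}$ be a set of distinct affine hyperplanes in $X=\CC^n$. Choose an equation $f_k\in R=\CC[x_1,\dots,x_n]$ of degree one for each $H_k$ and put $f=f_1\cdots f_d$. We write $\OO_X$ for the sheaf of holomorphic functions and $j:U\hookrightarrow X$ for the complement of the hyperplanes. Inside the sheaf $\Omega_X^p(\star\A)=\Omega_X^p[f^{-1}]$ of meromorphic forms lie the \emph{logarithmic forms} of K.~Saito \cite{KSaito},
\[
\Omega_X^p(\log\A)=\{\eta\in\Omega_X^p(\star\A)\mid f\eta\in\Omega_X^p \text{ and } f\,\dd\eta\in\Omega_X^{p+1}\}.
\]
Using polynomial coefficients instead gives the $R$-modules $\Omega_R^p(\log\A)\subseteq\Omega_R^p(\star\A)$. Weights $\lambda_1,\dots,\lambda_d\in\CC$ determine a differential on all of these objects:
\[
\nabla_\omega=\dd+\omega\wedge(-),\qquad \omega=\sum_k\lambda_k\frac{\dd f_k}{f_k}.
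\]

Let $\mathrm{L}_\omega$ be the rank one local system of horizontal sections of $\nabla_\omega$ on $U$. For every choice of weights, the classical comparison theorems of Grothendieck and Deligne \cite{Grothendieck,Deligne} give
\[
(\Omega_X^\bullet(\star\A),\nabla_\omega)\simeq\mathbf{R}j_\star\mathrm{L}_\omega
\quad\text{and}\quad
H^\bullet(\Omega_R^\bullet(\star\A),\nabla_\omega)\simeq H^\bullet(U,\mathrm{L}_\omega).
\]
A Logarithmic Comparison Theorem says that the logarithmic subcomplex already has this cohomology. Terao \cite{Terao} conjectured the algebraic statement for $\omega=0$, and Bath \cite{Bath} settled the conjecture by proving Theorem \ref{thm-analytic} below. Our aim is a simpler proof of that theorem.

An \emph{edge} is a nonempty intersection $E$ of one or more of the $H_k$. Its \emph{rank} is its codimension, and we set $\lambda_E=\sum_{H_k\supseteq E}\lambda_k$.

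\begin{theorem}[Analytic Twisted Logarithmic Comparison Theorem, \cite{Bath}]\label{thm-analytic}
Assume that
\begin{equation}\label{eqn-weights}
\lambda_E\notin\ZZ_{\geq\min\{2,\rank(E)\}}\quad\text{for every edge } E.
\end{equation}
Then the inclusion
\[
(\Omega_X^\bullet(\log\A),\nabla_\omega)\hookrightarrow(\Omega_X^\bullet(\star\A),\nabla_\omega)
\]
is a quasi-isomorphism. Hence the logarithmic complex represents $\mathbf{R}j_\star\mathrm{L}_\omega$.
\end{theorem}

The same proof gives the algebraic version. In \cite{Bath} this is obtained when $\A$ is central or $\omega=0$; we need neither assumption.

\begin{theorem}[Algebraic Twisted Logarithmic Comparison Theorem]\label{thm-algebraic}
Assume \eqref{eqn-weights}. Then the inclusion
\[
(\Omega_R^\bullet(\log\A),\nabla_\omega)\hookrightarrow(\Omega_R^\bullet(\star\A),\nabla_\omega)
\]
is a quasi-isomorphism. If $\A$ is central, so is the inclusion into $(\Omega_R^\bullet(\log\A),\nabla_\omega)$ of its finite dimensional homogeneous component of degree $-\sum_k\lambda_k$.
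\end{theorem}

Zero weights satisfy \eqref{eqn-weights}, so both untwisted theorems, and in particular Terao's conjecture, are special cases.

Before \cite{Bath}, the untwisted theorem had been proved for locally quasi-homogeneous free divisors by Castro Jim\'enez, Narv\'aez Macarro and Mond \cite{CNM}, and for tame arrangements by Wiens and Yuzvinsky \cite{WY}. Bath's proof has two halves. The first bounds the Castelnuovo--Mumford regularity of $\Omega_R^p(\log\A)$, using the approximation theory of Derksen and Sidman \cite{DS} and a refinement due to M.~Saito \cite{MSaito}. The second carries this bound to analytic \v{C}ech cohomology, through Laurent expansions and GAGA, and inserts it into the inductive spectral sequence argument of \cite{CNM}. The simplest earlier proof we know is that of Bath and M.~Saito \cite[Section 3]{BS}, who also obtain a $\mathscr{D}_X$-linear form of the theorem. They shorten the second half considerably. Their argument is still an induction on strata, and it still rests on the regularity bound, obtained by the method of \cite{DS}. For related recent work on multiarrangements, see \cite{Dotsenko}.

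We replace both halves. In place of the regularity bound we prove the following estimate, where $\mm=(x_1,\dots,x_n)$ and each $x_i$ and $\dd x_i$ has degree one.

\begin{theorem}\label{thm-bound}
If $\A$ is central and nonempty, then for all $p$ and $q$ the graded module $H^q_\mm(\Omega_R^p(\log\A))$ vanishes in all degrees greater than $-\min\{2,\rank(\A)\}$.
\end{theorem}

This is weaker than the regularity bound of \cite{Bath}. Because it is uniform in $q$, it has a direct proof: on $\PP^{n-1}$ the logarithmic forms of an essential arrangement are resolved by those of its proper subarrangements, and one shifts dimension along the resolution.

For the second half, the model is $f=x$ on the line. There the twisted Lie derivative along $x\partial_x$ multiplies $x^\ell$ and $x^\ell\,\dd x/x$ by $\ell+\lambda$. If $\lambda\notin\ZZ_{\geq1}$, it is both null-homotopic and invertible on polar parts, so the polar parts form an acyclic complex. In general we use algebraic local cohomology along an edge in place of polar parts, after inverting the hyperplanes that do not contain the edge. Those hyperplanes, and any holomorphic coefficients, only add a strictly triangular term to the Lie derivative. So we never need to remove them by a change of gauge, pass to a transversal slice, or sum a series. The only analytic fact used is that $\OO_{X,\xx}$ is flat over $R$.

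Several ingredients are borrowed. The Euler homotopy on local cohomology comes from \cite{CNM}, and its twisted form from \cite{Bath}. The inductions in \cite{DS,MSaito,Bath} also delete independent hyperplanes and treat products separately. Complexes indexed by subarrangements were used for ideals of subspace arrangements by Sidman \cite[Chapter IV]{Sidman} and Derksen \cite[Section 4]{Derksen}; see also \cite{CT}. Chasing cohomology through a complex that is exact off a small set is familiar from \cite{GLP}, and splitting local cohomology along strata is the standard device behind Cousin complexes. Our contribution is the way these are used in Case 3 of the proof of Theorem \ref{thm-bound} and in Lemma \ref{lemma-stratum}.

Section 2 collects elementary facts and proves Theorem \ref{thm-bound}. Section 3 proves Theorems \ref{thm-analytic} and \ref{thm-algebraic}. No result of \cite{Bath}, \cite{BS} or \cite{DS} is used.

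\section{Local Cohomology of Logarithmic Forms}

This section is purely algebraic, and the weights play no role in it.

\subsection{Notation and Standard Facts}

We call $\A$ \emph{central} if every $f_k$ is a linear form. In that case $\rank(\A)$ is the dimension of the span of the $f_k$, and $\A$ is \emph{essential} if $\rank(\A)=n$. We write $[d]=\{1,\dots,d\}$, and $f_I=\prod_{i\in I}f_i$ for $I\subseteq[d]$.

\begin{convention}
We treat all form degrees at once by setting
\[
\Omega_R=\bigoplus_p\Omega_R^p,\qquad M(\A)=\bigoplus_p\Omega_R^p(\log\A).
\]
For central $\A$ these are graded $R$-modules, with $\deg x_i=\deg\dd x_i=1$ and $\deg f_k^{-1}=-1$.
\end{convention}

Since $\dd(f\eta)=\dd f\wedge\eta+f\,\dd\eta$, a form $\eta$ is logarithmic exactly when $f\eta$ and $\dd f\wedge\eta$ have no poles. In other words, there is an exact sequence of $R$-modules
\begin{equation}\label{eqn-kernel}
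0\to M(\A)\xrightarrow{\ f\ }\Omega_R\xrightarrow{\ \dd f\wedge\ }\Omega_R/f\Omega_R .
\end{equation}

\begin{lemma}\label{lemma-basic}\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\B$ is obtained from $\A$ by deleting the $H_k$ with $k\in J$, then $M(\B)\subseteq M(\A)$, with equality after inverting $f_J$.
\item Let $R'=\CC[x_1,\dots,x_r]$ and $R''=\CC[x_{r+1},\dots,x_n]$. If $f\in R'$, and $\A'$ is the arrangement that $f$ defines in $\CC^r$, then $M(\A)=M(\A')\otimes_\CC\Omega_{R''}$.
\item If a polynomial vector field $\theta$ satisfies $\theta(f)\in Rf$, then the contraction $\iota_\theta$ preserves $M(\A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Write $f=gh$ with $h=f_J$. The identity $\dd f\wedge\eta=h\,\dd g\wedge\eta+\dd h\wedge g\eta$ gives $M(\B)\subseteq M(\A)$. Multiplied by $h$, it gives $h^2M(\A)\subseteq M(\B)$.

(b) Tensor the sequence \eqref{eqn-kernel} for $\A'$ with $\Omega_{R''}$ over $\CC$.

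(c) Use $f\iota_\theta\eta=\iota_\theta(f\eta)$ and $\dd f\wedge\iota_\theta\eta=\theta(f)\eta-\iota_\theta(\dd f\wedge\eta)$.
\end{proof}

We use three textbook facts about local cohomology; see \cite[Appendix 1]{Eisenbud}. First, $H^\bullet_{\mathfrak a}(N)$ is the cohomology of the \v{C}ech complex
\[
N\to\bigoplus_i N[g_i^{-1}]\to\bigoplus_{i<k}N[(g_ig_k)^{-1}]\to\cdots
\]
on any finite set of generators $g_i$ of the ideal $\mathfrak a$, and each of its elements is killed by a power of $\mathfrak a$. In the graded case, all choices of homogeneous generators give the same grading. Second, $H^q_\mm(R)=0$ for $q\neq n$, and $H^n_\mm(R)$ lives in degrees $\leq-n$. Third, for a finitely generated graded module $N$,
\begin{equation}\label{eqn-serre}
H^{i+1}_\mm(N)_\ell\simeq H^i(\PP^{n-1},\widetilde N(\ell))\quad\text{for } i\geq1.
\end{equation}

\subsection{A Degree Bound by Inclusion--Exclusion}

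\begin{proof}[Proof of Theorem \ref{thm-bound}]
Put $r=\rank(\A)$. We show by induction on $n+d$ that $H^\bullet_\mm(M(\A))$ lives in degrees $\leq-\min\{2,r\}$.

\smallskip
\emph{Case 1: $r=n=d$.} We may assume $f=x_1\cdots x_n$. This is a normal crossing divisor, so $M(\A)$ is free on the wedge products of the $\dd x_i/x_i$, which have degree zero. Its local cohomology therefore lives in degrees $\leq-n$. This case covers $n=1$ and starts the induction.

\smallskip
\emph{Case 2: $r<n$.} After a linear change of coordinates we are in the setting of Lemma \ref{lemma-basic}(b). Let $\mm'$ and $\mm''$ be the irrelevant ideals of $R'$ and $R''$. The \v{C}ech complex of $M(\A)$ on $x_1,\dots,x_n$ is the tensor product over $\CC$ of those of $M(\A')$ and $\Omega_{R''}$, so
\[
H^q_\mm(M(\A))\simeq H^{q-(n-r)}_{\mm'}(M(\A'))\otimes_\CC H^{n-r}_{\mm''}(\Omega_{R''}).
\]
The first factor lives in degrees $\leq-\min\{2,r\}$ by induction. The second lives in degrees $\leq0$, because $\Omega_{R''}$ is free on elements of degree at most $n-r$.

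\smallskip
\emph{Case 3: $r=n<d$.} Here $n\geq2$, so $\Omega_R$ has depth at least two and $\Omega_R/f\Omega_R$ has depth at least one. Hence \eqref{eqn-kernel} gives $H^0_\mm(M(\A))=H^1_\mm(M(\A))=0$. Fix $\ell\geq-1$. By \eqref{eqn-serre}, it remains to show that the sheaf $\widetilde{M(\A)}(\ell)$ on $\PP^{n-1}$ has no higher cohomology.

Relabel and choose coordinates so that $f_i=x_i$ for $1\leq i\leq n$. For $K\subseteq[n]$, let $\A\setminus K$ be the result of deleting the $H_k$ with $k\in K$, and put
\[
\FF_t=\bigoplus_{K\subseteq[n],\ |K|=t}\widetilde{M(\A\setminus K)}(\ell).
\]
For $K=\{k_1<\dots<k_t\}$, map the summand indexed by $K$ to the summand indexed by $K\setminus\{k_a\}$ by $(-1)^{a-1}$ times the inclusion of Lemma \ref{lemma-basic}(a). This defines a complex
\begin{equation}\label{eqn-resolution}
0\to\FF_n\to\FF_{n-1}\to\dots\to\FF_1\to\FF_0=\widetilde{M(\A)}(\ell)\to0 .
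\end{equation}
It is exact. Indeed, on the chart $\{x_i\neq0\}$, Lemma \ref{lemma-basic}(a) says that for every $K\not\ni i$ the summand indexed by $K\cup\{i\}$ maps isomorphically onto the summand indexed by $K$. So on this chart \eqref{eqn-resolution} is the cone of an isomorphism of complexes.

If $1\leq|K|\leq n-1$, then $\A\setminus K$ has fewer hyperplanes than $\A$, but at least $d-n+1\geq2$ of them. Its rank is thus at least two. By induction and \eqref{eqn-serre}, the sheaves $\FF_1,\dots,\FF_{n-1}$ have no higher cohomology. Breaking \eqref{eqn-resolution} into short exact sequences gives, for $i\geq1$,
\[
H^i(\PP^{n-1},\FF_0)\simeq H^{i+n-1}(\PP^{n-1},\FF_n).
\]
The right side is zero because $i+n-1>\dim\PP^{n-1}$.
\end{proof}

\section{The Comparison Theorems}

We pass from logarithmic to meromorphic forms by inverting the $f_k$ one at a time, and show that no step changes the cohomology. Subsection 3.1 does this in the analytic and algebraic settings at once. The two theorems are then read off.

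\subsection{Inverting One Hyperplane at a Time}

\begin{convention}
In this subsection the weights satisfy \eqref{eqn-weights}, and $S$ denotes either $R$ or the ring $\OO_{X,\xx}$ at a point $\xx\in X$. In both cases $S$ is flat over $R$. We put $\Omega_S=S\otimes_R\Omega_R$, and for $J\subseteq[d]$ we put
\[
S_J=S[f_J^{-1}],\qquad L_J=S_J\otimes_RM(\A)\subseteq\Omega_S[f^{-1}].
\]
\end{convention}

Tensoring \eqref{eqn-kernel} with $S$ shows that $L_\emptyset$ is the module of logarithmic forms with coefficients in $S$. At the other extreme, $L_{[d]}=\Omega_S[f^{-1}]$. By the Leibniz rule each $L_J=L_\emptyset[f_J^{-1}]$ is stable under $\nabla_\omega$, and we view it as a complex graded by form degree.

\begin{define}
For disjoint $I,J\subseteq[d]$, the \v{C}ech complex of $L_J$ on $(f_i)_{i\in I}$,
\[
L_J\to\bigoplus_{i\in I}L_{J\cup\{i\}}\to\dots\to L_{J\cup I},
\]
is a bounded double complex. Its two commuting differentials are $\nabla_\omega$ and the \v{C}ech differential $\epsilon$, which is a signed sum of inclusions. We write $C(I,J)$ for the total complex, with differential $\epsilon+(-1)^q\nabla_\omega$ in \v{C}ech degree $q$.
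\end{define}

Recall that a map of bounded double complexes which is bijective on $\epsilon$-cohomology is a quasi-isomorphism of total complexes. In particular, $C(I,J)$ is acyclic if its $\epsilon$-cohomology vanishes.

\begin{lemma}\label{lemma-stratum}
If $[d]$ is the disjoint union of $I$ and $J$, and $I\neq\emptyset$, then $C(I,J)$ is acyclic.
\end{lemma}

\begin{proof}
Let $\B=\{H_i\}_{i\in I}$, let $E=\bigcap_{i\in I}H_i$, and let $\pp\subseteq R$ be the ideal generated by the $f_i$ with $i\in I$.

\smallskip
\emph{Step 1: The \v{C}ech cohomology.}
By Lemma \ref{lemma-basic}(a), $L_J=S_J\otimes_RM(\B)$. Since $S_J$ is flat over $R$, the $\epsilon$-cohomology of our double complex is
\[
S_J\otimes_RN,\quad\text{where}\quad N=\bigoplus_qH^q_\pp(M(\B)).
\]
If $E$ is empty, then $1\in\pp$. If $E\subseteq H_k$ for some $k\in J$, then $f_k\in\pp$. In either case $\pp$ contains a unit of $S_J$. As every element of $N$ is killed by a power of $\pp$, we get $S_J\otimes_RN=0$ and are done.

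So assume that $E$ is an edge and that $\B$ consists of all the hyperplanes of $\A$ containing it. Put $r=\rank(E)$ and $\mu=\min\{2,r\}$, and choose affine coordinates with $\pp=(x_1,\dots,x_r)$. For the rest of the proof, give $x_i$ and $\dd x_i$ degree one if $i\leq r$ and degree zero if $i>r$. The $f_i$ with $i\in I$ are linear forms in $x_1,\dots,x_r$, and they define a central arrangement $\B'$ of rank $r$ in $\CC^r$. By Lemma \ref{lemma-basic}(b),
\[
H^q_\pp(M(\B))\simeq H^q_{\mm'}(M(\B'))\otimes_\CC\Omega_{R''},
\]
where $\mm'$ is the irrelevant ideal of $R'$ and $\Omega_{R''}$ now sits in degree zero. Theorem \ref{thm-bound} gives
\begin{equation}\label{eqn-top}
N_\ell=0\quad\text{for }\ell>-\mu.
\end{equation}

\smallskip
\emph{Step 2: The homotopy.}
Let $\theta=x_1\partial_1+\dots+x_r\partial_r$. Then $\theta(f_i)=f_i$ for $i\in I$, and $\theta(S_J)\subseteq\pp S_J$. By Lemma \ref{lemma-basic}(c), $\iota_\theta$ preserves $M(\B)$. Being linear over functions, it preserves $L_J$ and its localizations, and it commutes with $\epsilon$. Hence
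\[
T=\nabla_\omega\iota_\theta+\iota_\theta\nabla_\omega
\]
is an endomorphism of the double complex. On $C(I,J)$ it is null-homotopic, the homotopy being $(-1)^q\iota_\theta$ in \v{C}ech degree $q$. It now suffices to show that $T$ is bijective on the $\epsilon$-cohomology $S_J\otimes_RN$. For then $T$ acts on the cohomology of $C(I,J)$ both bijectively and as zero.

By Cartan's formula, $T$ is the Lie derivative along $\theta$ plus multiplication by
\[
\iota_\theta(\omega)=\lambda_E+u,\qquad u=\sum_{k\in J}\lambda_k\frac{\theta(f_k)}{f_k}\in\pp S_J.
\]
The Lie derivative multiplies a homogeneous form of degree $\ell$ by $\ell$. So if $s\in S_J$ and $\xi\in N_\ell$, then representing $\xi$ by a homogeneous \v{C}ech cocycle gives
\begin{equation}\label{eqn-triangular}
T(s\otimes\xi)=(\ell+\lambda_E)\,s\otimes\xi+(\theta(s)+us)\otimes\xi,
\qquad \theta(s)+us\in\pp S_J.
\end{equation}

\smallskip
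\emph{Step 3: Triangularity.}
Each $N_{\geq\ell}$ is an $R$-submodule of $N$. By flatness, the modules $F^\ell=S_J\otimes_RN_{\geq\ell}$ form a decreasing filtration of $S_J\otimes_RN$, whose union is everything. We have $\pp F^\ell\subseteq F^{\ell+1}$, because $\pp$ is generated in degree one. By \eqref{eqn-triangular}, $T$ therefore preserves the filtration and acts on $F^\ell/F^{\ell+1}$ as the scalar $\ell+\lambda_E$.

For $\ell>-\mu$ we have $F^\ell=0$ by \eqref{eqn-top}. For $\ell\leq-\mu$ the scalar $\ell+\lambda_E$ is nonzero, since $\lambda_E\notin\ZZ_{\geq\mu}$ by \eqref{eqn-weights}. By descending induction on $\ell$, the map $T$ is bijective on each $F^\ell$, and hence on their union.
\end{proof}

\begin{proposition}\label{prop-main}
The inclusion $(L_\emptyset,\nabla_\omega)\hookrightarrow(L_{[d]},\nabla_\omega)$ is a quasi-isomorphism.
\end{proposition}

\begin{proof}
Let $I,J\subseteq[d]$ be disjoint, and let $k\in[d]$ lie in neither. Separating the \v{C}ech terms in which $f_k$ is inverted from the others gives an exact sequence of complexes
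\begin{equation}\label{eqn-cone}
0\to C(I,J\cup\{k\})[-1]\to C(I\cup\{k\},J)\to C(I,J)\to0 .
\end{equation}
It follows, by descending induction on $|I\cup J|$, that $C(I,J)$ is acyclic whenever $I\neq\emptyset$. The base case $I\cup J=[d]$ is Lemma \ref{lemma-stratum}.

In particular $C(\{k\},J)$ is acyclic for $k\notin J$. Up to shift, this complex is the cone of $L_J\hookrightarrow L_{J\cup\{k\}}$. Thus every inclusion in the chain
\[
L_\emptyset\subseteq L_{[1]}\subseteq L_{[2]}\subseteq\dots\subseteq L_{[d]}
\]
is a quasi-isomorphism.
\end{proof}

\subsection{The Analytic Theorem}

\begin{proof}[Proof of Theorem \ref{thm-analytic}]
At a point $\xx\in X$, the stalk of the inclusion $\Omega_X^\bullet(\log\A)\hookrightarrow\Omega_X^\bullet(\star\A)$ is $L_\emptyset\hookrightarrow L_{[d]}$ for $S=\OO_{X,\xx}$. This is a quasi-isomorphism by Proposition \ref{prop-main}.
\end{proof}

\subsection{The Algebraic Theorem}

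\begin{proof}[Proof of Theorem \ref{thm-algebraic}]
The first claim is Proposition \ref{prop-main} for $S=R$. Now let $\A$ be central, and use the standard grading. Since $\nabla_\omega$ preserves degrees, $(M(\A),\nabla_\omega)$ is the direct sum of its homogeneous components, which are finite dimensional by \eqref{eqn-kernel}. For $\theta=\sum_{i=1}^nx_i\partial_i$, the contraction $\iota_\theta$ preserves each component, and $\nabla_\omega\iota_\theta+\iota_\theta\nabla_\omega$ acts on the component of degree $\ell$ as the scalar $\ell+\sum_k\lambda_k$. So every component of degree $\ell\neq-\sum_k\lambda_k$ is acyclic, which is the second claim. (If $\sum_k\lambda_k\notin\ZZ$, the component in the statement is zero and the whole complex is acyclic.)
\end{proof}

\begin{remark}
In \cite{Bath}, the hyperplanes missing a given point are removed from $\omega$ by multiplying by local branches of the $f_k^{\lambda_k}$. These branches are not regular functions in general, which is why the twisted algebraic theorem is there deduced from the analytic one, for central arrangements. In Lemma \ref{lemma-stratum} the same hyperplanes contribute only the term $u$, which acts as zero on every $F^\ell/F^{\ell+1}$.
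\end{remark}

\end{document}
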